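\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{steps}
\newcommand{\step}[2]{\par\medskip\noindent\refstepcounter{steps}\label{#1}{\bf(\thesteps)}~~{\em #2}\par\medskip}

\title{Extremal planar 4-critical graphs with any number of triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borodin, Dvo\v{r}\'ak, Kostochka, Lidick\'y and Yancey described the planar $4$-critical graphs with exactly four triangles. We prove that the faces of a plane $4$-critical graph with $t$ triangles satisfy $\sum_f\max(|f|-5,0)\le 2t-8$, and for every $t$ we describe all graphs attaining this bound. Their theorem is the case $t=4$. Equivalently, a plane $4$-critical graph with $n$ vertices and $q$ faces of length four has at least $(5n-2+q)/3$ edges, which sharpens the Kostochka--Yancey bound in the plane.
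\end{abstract}

\section{Introduction}

A graph is \emph{$4$-critical} if it is not $3$-colorable but all its proper subgraphs are. Gr\"otzsch~\cite{Gro} showed that a planar $4$-critical graph must contain a triangle, and by the Gr\"unbaum--Aksenov Theorem~\cite{Aks,Gru} it must contain four. Answering a question of Erd\H{o}s, Borodin, Dvo\v{r}\'ak, Kostochka, Lidick\'y and Yancey~\cite{BDKLY} determined the graphs for which four is the exact number. Their answer involves two constructions.

To form an \emph{Ore-composition} of graphs $G_1$ and $G_2$, remove an edge $xy$ of $G_1$, split a vertex $z$ of $G_2$ into two non-isolated vertices, and identify these with $x$ and $y$. The \emph{$4$-Ore graphs} are the graphs built from copies of $K_4$ in this way. They are the sparsest $4$-critical graphs.

\begin{theorem}[Kostochka and Yancey~\cite{KY1,KY2}]\label{thm-ky}
Every $4$-Ore graph is $4$-critical. Every $4$-critical graph $G$ satisfies $3|E(G)|\ge 5|V(G)|-2$, with equality if and only if $G$ is $4$-Ore.
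\end{theorem}

A \emph{patch} is a graph drawn in a disk bounded by a $6$-cycle $xz'yx'zy'$ so that all faces in the disk are $4$-faces. It is \emph{critical} if $x'$, $y'$ and $z'$ have degree at least $3$ and each of its $4$-cycles is facial. Let $v$ be a $3$-vertex of a plane graph, with neighbors $x$, $y$ and $z$. To \emph{replace $v$ with a patch}, delete $v$ and draw the patch in its place, all vertices other than $x$, $y$ and $z$ being new. The old faces keep their lengths.

\begin{theorem}[Borodin et al.~\cite{BDKLY}]\label{thm-four}
The plane $4$-critical graphs with exactly four triangles are the graphs obtained from plane $4$-Ore graphs with exactly four triangles by replacing an independent set of $3$-vertices with critical patches.
\end{theorem}

The $4$-Ore graphs with four triangles are listed in~\cite{BDKLY}, and the proof of Theorem~\ref{thm-four} given there depends on this list. Dvo\v{r}\'ak and Lidick\'y~\cite{DL1} later found a related description for graphs with two triangles and a precolored $4$-cycle. Less is known when there are more triangles. Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT} bounded $\sum_f(|f|-4)$ by a large constant times the number of triangles and non-facial $4$-cycles. Liu and Postle~\cite{LP} and Moore and Smith-Roberge~\cite{MS} improved Theorem~\ref{thm-ky} for graphs with few disjoint short cycles, but the gain is an additive constant, which cannot offset an unbounded number of $4$-faces in Euler's formula.

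Our main result shows that Theorem~\ref{thm-four} is the first case of a statement that holds for any number of triangles. Let $t(G)$ be the number of triangles and $q(G)$ the number of $4$-faces of a plane graph $G$.

\begin{theorem}\label{thm-main}
Every plane $4$-critical graph $G$ satisfies
\[
\sum_{f:\,|f|\ge 6}(|f|-5)\le 2t(G)-8,
\qquad\text{or equivalently,}\qquad
|E(G)|\ge\frac{5|V(G)|-2+q(G)}{3}.
\]
Equality holds if and only if $G$ is obtained from a plane $4$-Ore graph by replacing a (possibly empty) independent set of $3$-vertices with critical patches.
\end{theorem}

The two forms are equivalent by Euler's formula, as a critical graph has no separating triangle. The first one gives $t(G)\ge4$, and it forces equality when $t(G)=4$. So Theorem~\ref{thm-main} contains both the Gr\"unbaum--Aksenov Theorem and Theorem~\ref{thm-four}.

Equality occurs for every $t\ge4$. To \emph{expand} an edge $xy$, replace it with a $4$-cycle $xucu'$ and the edges $uu'$ and $cy$, where $u$, $c$ and $u'$ are new. This is the Haj\'os construction with $K_4$, so it preserves being $4$-critical and being $4$-Ore. It creates two triangles and lengthens both faces at $xy$ by two. Fix a face $f$ of $K_4$ and repeatedly expand an edge lying between $f$ and a triangle. After $t-3$ steps there are $t$ triangles and $|f|=2t-3$. This gives the following.

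\begin{corollary}\label{cor}
In a plane $4$-critical graph with $t$ triangles every face has length at most $2t-3$, and this is best possible for each $t\ge4$.
\end{corollary}

The description by patches fails as soon as the bound is missed by one. Replace a vertex of $K_4$ with the patch that has one inner vertex, adjacent to $x'$, $y'$ and $z'$, and then expand the edge $xz'$. The result is $4$-critical and has five triangles, two $4$-faces, one $5$-face and one $6$-face. Its $4$-faces lie in no critical patch, since a critical patch has at least three faces. For $t=5$, Theorem~\ref{thm-main} describes the graphs with a $7$-face or two $6$-faces, and shows that all others have at most one $6$-face and no longer face. We do not classify those others.

Planarity is also essential. Starting from $K_4$ and always expanding the new edge $cy$, we get a $4$-Ore graph that is a ring of $m$ copies of $K_4-e$ and one more edge. Draw the ring without the $m$ edges $uu'$ around a torus, and route these edges around the torus in the other direction. This drawing has $m$ faces of length four, although $3|E|=5|V|-2$.

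We derive the inequality from a version with a precolored cycle. A graph $H$ properly containing a cycle $C$ is \emph{$C$-critical} if for each $H'$ with $C\subseteq H'\subsetneq H$, some $3$-coloring of $C$ extends to $H'$ and not to $H$. A \emph{critical disk of length $k$} is a $3$-colorable $C$-critical plane graph whose outer face is bounded by the $k$-cycle $C$. It is a \emph{collar} if one inner face has length $k-2$ and the others have length $4$. Put
\[
\omega(4)=0,\qquad \omega(k)=k-5\quad\text{for }k\ne4 .
\]

\begin{theorem}\label{thm-disk}
The inner faces of a critical disk of length $k$ satisfy $\sum_f\omega(|f|)\le\omega(k-2)$, with equality if and only if the disk is a collar.
\end{theorem}

Special cases are known, together with more detailed information. Aksenov~\cite{Aks} treated $k\le5$ with one triangle. Triangle-free disks were described for $k\le6$ by Gimbel and Thomassen~\cite{GT} and for $k=7,8,9$ in~\cite{ABG,DL8,CEHL}, and triangle-free collars of all lengths were described in~\cite{DL8}. Theorem~\ref{thm-disk} allows any length and any number of triangles.

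Section~\ref{sec-ore} constructs the colorings of $4$-Ore graphs that we need. Section~\ref{sec-bound} proves Theorem~\ref{thm-disk} and the inequality of Theorem~\ref{thm-main}, and Section~\ref{sec-tight} settles the case of equality. Plane graphs are drawn on the sphere, and a \emph{coloring} is a proper coloring by the elements of $\mathbb Z_3$.

\section{Colorings of $4$-Ore graphs}\label{sec-ore}

Let $G\ne K_4$ be a $4$-Ore graph. Write it as an Ore-composition of $4$-Ore graphs $G_1$ and $G_2$, so that $G=A\cup B$, where $A=G_1-xy$ and $B$ arises from $G_2$ by splitting $z$ into $x$ and $y$. We keep this notation throughout the section. Since $G$, $G_1$ and $G_2$ are $4$-critical, an assignment of colors to $x$ and $y$ extends to $A$ exactly when the two colors are equal, and to $B$ exactly when they differ.

Both $A-\{x,y\}$ and $B-\{x,y\}$ are connected, because no clique separates a critical graph. Hence if $G$ is plane, then a closed curve meeting $G$ only in $x$ and $y$ separates $A$ from $B$. Replacing $B$ with an edge gives a drawing of $G_1$, and contracting $A$ gives a drawing of $G_2$ (see also~\cite[Observation~2.4]{DM}).

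Call a family of lists of colors \emph{admissible} if all lists are non-empty and at most one has size one.

\begin{claim}\label{cl-list}
Let $G$ be a $4$-Ore graph and $w\in V(G)$.
\begin{itemize}
\item[(a)] If the neighbors of $w$ have admissible lists with union $\mathbb Z_3$, then $G-w$ has a coloring respecting the lists.
\item[(b)] Split $w$ into non-isolated vertices $w_1$ and $w_2$, give admissible lists to the neighbors of $w_1$, and let $c$ be a color in one of the lists. Then the split graph without $w_1$ has a coloring that respects the lists and gives color $c$ to $w_2$.
\end{itemize}
\end{claim}
\begin{proof}
Part (b) follows from (a) by giving the list $\mathbb Z_3\setminus\{c\}$ to the neighbors of $w_2$. We prove (a) by induction. For $K_4$ it is Hall's theorem. If $w\notin\{x,y\}$, apply induction to the graph $G_i$ containing $w$, and extend the coloring to the other side. So let $w=x$, and let $U$ be the union of the lists of the neighbors of $x$ in $B$. Give the list $U$ to $y$. The neighbors of $x$ in $G_1$ now have admissible lists with union $\mathbb Z_3$, so $G_1-x$ has a suitable coloring. It extends to $B-x$ by (b) for $G_2$.
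\end{proof}

The next two lemmas are the only coloring properties of $4$-Ore graphs, besides criticality, that are used later.

\begin{lemma}\label{lem-X}
Let $w$ be a vertex of a plane $4$-Ore graph $G$. Suppose that its neighbors $b$ and $b'$ divide the remaining neighbors, in their cyclic order, into two non-empty intervals $N_1$ and $N_2$. Then $G-w$ has a coloring in which $b$ and $b'$ have color $0$ and no vertex of $N_i$ has color $i$, for $i=1,2$.
\end{lemma}
\begin{proof}
We use induction; for $K_4$ the statement is vacuous. If $w\notin\{x,y\}$, apply induction to the graph $G_i$ containing $w$ and extend. So let $w=x$.

Suppose that $b,b'\in V(A)$. The neighbors of $x$ in $B$ lie in one interval, say $N_2$. Induction colors $G_1-x$ as required, with $y$ not colored $2$. Extend this to $B$ with $x$ colored $2$. Similarly, if $b,b'\in V(B)$, we may assume that the neighbors of $x$ in $A$ lie in $N_2$. Induction colors $G_2-z$ as required, with no neighbor of $y$ colored $2$. Extend this to $A$ with $x$ and $y$ colored $2$.

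Finally, let $b\in V(A)$ and $b'\in V(B)$. The requirements on the neighbors of $x$ in $B$ then form admissible lists. If both $N_1$ and $N_2$ meet $A$, apply induction to $G_1$ with the neighbors $b$ and $y$ of $x$. This gives color $0$ to $y$, and we finish by Claim~\ref{cl-list}(b) with $c=0$. Otherwise we may assume that $N_2\subseteq V(B)$. Color $A$ so that $x$ and $y$ have color $1$ and $b$ has color $0$, and finish by Claim~\ref{cl-list}(b) with $c=1$.
\end{proof}

\begin{lemma}\label{lem-Z}
Let $wa$ be an edge of a plane $4$-Ore graph $G$. Let $bwa$ be a path on the boundary of one face at $wa$, and $waa'$ a path on the boundary of the other. Then $G-wa$ has a coloring in which $b$ and $a'$ have different colors.
\end{lemma}
\begin{proof}
In $K_4$ the vertices $b$ and $a'$ are adjacent. For $G\ne K_4$ we use induction. As $x$ and $y$ are non-adjacent, we may assume by symmetry that $a\notin\{x,y\}$. If the edges $bw$ and $wa$ are both in $A$ or both in $B$, apply induction to $G_1$ or $G_2$ and extend. Otherwise, say $w=x$.

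If $wa\in E(A)$, then $y$ takes the place of $b$ in $G_1$. So $G_1-wa$ has a coloring in which the color of $y$ differs from those of $a'$ and $x$. By Claim~\ref{cl-list}(b), it extends to $B$ so that $b$ gets the color of $y$. If $wa\in E(B)$, take any coloring of $G_2-za$ and extend it to $A$. Inside $A$ we may exchange the two colors not used on $x$ and $y$, and so we can make $b$ differ from $a'$.
\end{proof}

\section{A bound on the lengths of faces}\label{sec-bound}

We collapse a $4$-face, pass to a critical subgraph, and compare the two graphs face by face. This scheme comes from Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT} and is also used in~\cite{BDKLY,DP}. Combining the collapse with Theorem~\ref{thm-ky} goes back to~\cite{KY1,BKLY}. With the weights $\omega$, the comparison works even when the collapse creates triangles.

To handle both theorems together, we regard a plane $4$-critical graph as having $C=\emptyset$ and only inner faces. In either setting, $\omega(H)$ denotes the sum of $\omega(|f|)$ over the inner faces of $H$. For a coloring $\varphi$ of $C$, a graph is \emph{$\varphi$-critical} if it is a minimal graph containing $C$ to which $\varphi$ does not extend. We write $H[\Delta]$ for the part of $H$ drawn in the closure of a region $\Delta$.

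Let $p(H)=5|V(H)|-3|E(H)|$. For a connected plane graph, Euler's formula says that the sum of $|f|-5$ over all faces is $p(H)-10$. Hence a plane $4$-critical graph $G$ satisfies
\[
\omega(G)=p(G)+q(G)-10=\sum_{f:\,|f|\ge6}(|f|-5)-2t(G),
\]
and the inequality of Theorem~\ref{thm-main} reads $\omega(G)\le-8$. Note that $\omega(k-2)<\omega(k)$ for all $k$. Also, if a chord divides a $k$-cycle into cycles of lengths $i$ and $j$, then
\[
\omega(i)+\omega(j)\le\omega(k-2),\quad\text{with equality exactly when }4\in\{i,j\}. \tag{$*$}
\]
The following facts are standard.

\begin{claim}\label{cl-basic}
Let $H$ be a critical disk or a plane $4$-critical graph. Then $H$ is $2$-connected, and its vertices outside $C$ have degree at least $3$. If a cycle $Z$ bounds a disk $\Delta$ containing only inner faces, and $H[\Delta]$ is neither $Z$ nor $H$, then $H[\Delta]$ is a critical disk.
\end{claim}
\begin{proof}
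Colorings of blocks can be combined by permuting colors, and a vertex of degree at most two can be colored last. This gives the first assertion. Next, $H[\Delta]$ is $3$-colorable, being a proper subgraph of $H$. Let $Z\subseteq J\subsetneq H[\Delta]$, and replace $H[\Delta]$ with $J$ in $H$. The resulting graph has a coloring whose restriction to $C$ does not extend to $H$. Its restriction to $Z$ extends to $J$ and not to $H[\Delta]$.
\end{proof}

Let $Q=v_1v_2v_3v_4$ be a $4$-face with $v_1$ and $v_3$ non-adjacent. To \emph{collapse} $Q$, identify $v_1$ and $v_3$ across $Q$ to a vertex $u$, and for $i=2,4$ glue $v_1v_i$ and $v_3v_i$ into one edge $uv_i$. Any other parallel edges are kept, so all other faces retain their lengths.

\begin{lemma}\label{lem-fold}
Let $H$ be a plane $4$-critical graph or a $\varphi$-critical critical disk, and assume Theorem~\ref{thm-disk} for disks with fewer edges than $H$. Let $Q=v_1v_2v_3v_4$ be an inner $4$-face such that $v_1v_3\notin E(H)$ and no two opposite vertices of $Q$ lie on $C$. Let $H'$ be obtained by collapsing $Q$; if $C\neq\emptyset$, assume that $H'$ is $3$-colorable. Then $H'$ has a $\varphi$-critical subgraph $K$, and $\omega(H)\le\omega(K)$.

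If equality holds, then for each inner face $f$ of $K$, either $f$ is a face of $H'$, or $H'[f]$ arises from a collar in $H$ by gluing two boundary edges $v_1v_i$ and $v_3v_i$, where $i\in\{2,4\}$.
\end{lemma}
\begin{proof}
A coloring of $H'$ gives one of $H$, so $K$ exists. It is simple, and it is $2$-connected by Claim~\ref{cl-basic}. For $j=1,3$, call an edge at $v_j$ \emph{private} if it is not on $Q$. We claim that $K$ contains a private edge of $v_j$. If $v_j\in V(C)$, then one of its two edges on $C$ is private. If $v_j\notin V(C)$ and the claim fails, then $K$ is a copy of a subgraph of $H-v_j$ containing $C$, contrary to the criticality of $H$.

Form $K_1$ from $K$ by adding each missing edge $uv_i$ with $i\in\{2,4\}$ and $v_i\in V(K)$. These edges are chords of inner faces. By $(*)$ we have $\omega(K_1)\le\omega(K)$, with equality only if $K_1=K$. If $i\in\{2,4\}$ and $v_i\notin V(K)$, call the face of $K_1$ containing $v_i$ \emph{special}. The private edges separate $uv_2$ from $uv_4$ around $u$, and $K_1$ is $2$-connected. So $v_2$ and $v_4$ cannot lie inside the same face.

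Let $L\subseteq H$ consist of the boundary of $Q$ and the edges corresponding to those of $K_1$. The faces of $L$ other than $Q$ correspond to the faces of $K_1$; write $\hat f$ for the one corresponding to $f$. If $f$ is not special, then $\hat f$ is bounded by a cycle of length $|f|$. An inner face of this kind is either a face of $H$, or it satisfies $\omega(H[\hat f])\le\omega(|f|-2)<\omega(|f|)$ by Claim~\ref{cl-basic} and Theorem~\ref{thm-disk}.

If $f$ is special and contains $v_i$, then $\hat f$ is bounded by the cycle of length $|f|+2$ obtained by replacing $u$ with the path $v_1v_iv_3$. It is not a face of $H$, since $v_i\notin V(C)$ has degree at least $3$. So $\omega(H[\hat f])\le\omega(|f|)$, with equality only if $H[\hat f]$ is a collar. Summing over the inner faces of $K_1$ proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-disk}]
A collar clearly attains the bound. For the rest we use induction on the number of edges of the critical disk $H$. Choose a coloring $\varphi$ of $C$ that does not extend to $H$, and a $\varphi$-critical subgraph $H_1\subseteq H$. Then $H_1$ is a critical disk. If $H_1\ne H$, then induction applied to $H_1$ and to the parts of $H$ in its faces gives $\omega(H)<\omega(H_1)\le\omega(k-2)$. So assume that $H$ is $\varphi$-critical. If $C$ has a chord, then by minimality $H$ consists of $C$ and this chord, and $(*)$ applies. So assume also that $C$ is induced.

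Suppose first that $H$ has no inner $4$-face. Take a triangle $T$ on the three colors, delete the edges of $C$, and identify each vertex of $C$ with its color. The resulting graph is not $3$-colorable, but it becomes so when any edge outside $T$ is deleted. Thus a $4$-critical subgraph $W$ contains all edges and vertices outside $T$, and it meets $T$. Every non-empty subgraph $X$ of $T$ has $p(X)\ge5$, so Theorem~\ref{thm-ky} yields
\[
p(H)=p(C)+p(W)-p(W\cap T)\le 2k-3 .
\]
Hence $\omega(H)=p(H)-10-(k-5)\le k-8<\omega(k-2)$.

Now let $Q=v_1v_2v_3v_4$ be an inner $4$-face, and suppose that two opposite vertices, say $v_1$ and $v_3$, lie on $C$. As $C$ is induced and $H\ne C$, we may assume that $v_2\notin V(C)$. If $v_4\in V(C)$, then the inner faces of $C\cup Q$ are $Q$ and a $k$-face $f$. Since $v_2$ has degree at least $3$, the graph $H[f]$ is a critical disk, and the result follows by induction. If $v_4\notin V(C)$, then besides $Q$ there are two inner faces, of lengths $i$ and $j$ with $i+j=k+4$. Neither is a face of $H$, so $\omega(H)\le\omega(i-2)+\omega(j-2)\le k-8<\omega(k-2)$.

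In the remaining case no two opposite vertices of $Q$ lie on $C$. Take any coloring of $H$, and label $Q$ so that $v_1$ and $v_3$ have the same color. Then Lemma~\ref{lem-fold} applies, and by induction $\omega(H)\le\omega(K)\le\omega(k-2)$. If equality holds throughout, then $K$ is a collar, and $H$ and $K$ have the same number of inner faces of each length other than $4$. So $H$ is a collar.
\end{proof}

\begin{lemma}\label{lem-ineq}
Every plane $4$-critical graph $G$ satisfies $\omega(G)\le-8$.
\end{lemma}
\begin{proof}
If $q(G)=0$, this is Theorem~\ref{thm-ky}. Otherwise take a $4$-face. By planarity, two of its opposite vertices are non-adjacent. Lemma~\ref{lem-fold} gives a smaller plane $4$-critical graph $K$ with $\omega(G)\le\omega(K)$, and we use induction.
\end{proof}

\section{A description of the extremal graphs}\label{sec-tight}

Call a plane $4$-critical graph $G$ \emph{tight} if $\omega(G)=-8$. We first superimpose the dual of a $4$-Ore graph $G_0$ on a tight graph $G$. We then use the colorings from Section~\ref{sec-ore} to find a patched copy of $G_0$ in $G$.

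Let $G_0$ be a plane $4$-Ore graph. A connected plane graph $G$ is \emph{drawn over $G_0$} if there is a drawing $D$ of the plane dual of $G_0$, on the same sphere as $G$, with the following properties.
\begin{itemize}
\item Each face of $G$ of length $k\ne4$ contains exactly one vertex of $D$, and this vertex has degree $k$. There are no other vertices of $D$.
\item $D$ avoids the vertices of $G$. It meets each edge of $G$ in at most one point, and crosses the edge there.
\end{itemize}

\begin{lemma}\label{lem-over}
Every tight graph $G$ is drawn over a plane $4$-Ore graph.
\end{lemma}
\begin{proof}
If $q(G)=0$, then $G$ is $4$-Ore by Theorem~\ref{thm-ky}, and it is drawn over itself. Otherwise collapse a $4$-face $Q=v_1v_2v_3v_4$ with $v_1v_3\notin E(G)$, and let $G'$ and $K$ be as in Lemma~\ref{lem-fold}. By Lemma~\ref{lem-ineq}, $K$ is tight and equality holds in Lemma~\ref{lem-fold}. By induction, $K$ is drawn over some $G_0$, with dual drawing $D$.

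It suffices to redraw $D$ so that $G'$ is drawn over $G_0$. Indeed, when the path $v_2uv_4$ is opened into a thin face $Q$, a crossing on $uv_i$ becomes one crossing on each of $v_1v_i$ and $v_3v_i$. So consider a face $f$ of $K$ that is not a face of $G'$, and let $k=|f|$. We may assume that $G'[f]$ arises from a collar $J\subset G$ of length $k+2$ by gluing $v_1v_2$ to $v_3v_2$.

If $k=4$, then all inner faces of $G'[f]$ have length $4$, so $G'[f]$ is bipartite. Inside $f$, the drawing $D$ consists of at most two disjoint arcs. A single arc can be rerouted along a path in the dual of $G'[f]$. Two arcs must cut off two opposite corners of $f$. These corners are non-adjacent in $G'[f]$, so if we route each arc closely around its corner, no edge is crossed twice.

Now let $k\neq4$, and let $f'$ be the inner $k$-face of $J$. We claim that every cycle of $G'[f]$ surrounding $f'$ has length at least $k$. First let $Z$ be a cycle of $J$ that surrounds $f'$ and is not its boundary. Then $|Z|\equiv k\pmod 2$, and Theorem~\ref{thm-disk} gives $\omega(k)\le\omega(|Z|-2)$. Hence $|Z|\ge k+2$. Next, take a shortest cycle $Z'$ of $G'[f]$ surrounding $f'$. The edge $uv_2$ is not a chord of $Z'$. So $Z'$ comes either from a cycle of $J$ of the same length, or from a cycle of $J$ of length $|Z'|+2$ that contains $v_1v_2v_3$. A cycle of the second kind does not bound $f'$, because $v_2$ has degree at least $3$ in $G$. In both cases $|Z'|\ge k$, as claimed.

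By Menger's theorem, the dual of $G'[f]$ contains $k$ edge-disjoint paths from $f'$ to the outer face. Direct them away from $f'$, and in each $4$-face pair the incoming edges with the outgoing ones without crossings. After discarding closed curves, we get a star with $k$ rays, centered in $f'$, that meets each boundary edge of $f$ once and each other edge at most once. Since $D$ has no loops, the $k$ edges at its vertex in $f$ all leave $f$, and they use every boundary edge of $f$. So the part of $D$ in $f$ is also a star with one ray to each boundary edge, and we replace it with the new star.
\end{proof}

From now on, let $G$ be a plane $4$-critical graph drawn over a plane $4$-Ore graph $G_0$, with dual drawing $D$. For $w\in V(G_0)$, let $R_w$ be the corresponding face of $D$. It is an open disk, bounded by the cycle formed by the duals $(wa)^*$ of the edges $wa$ at $w$. For a vertex $v$ of $G$ in $R_w$, put $\pi(v)=w$.

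An edge of $G$ is \emph{crossed} if it meets $D$; then $\pi$ maps it to an edge of $G_0$. A cycle of $G$ is \emph{taut} if all its edges are crossed and no two consecutive ones cross the same edge of $D$. The next lemma produces taut cycles. Its proof adapts the argument by which Minty~\cite{Min} related colorings to orientations.

\begin{lemma}\label{lem-taut}
Let $w\in V(G_0)$ and let $I$ be a non-empty proper interval of its neighbors. Let $\varphi$ be a coloring of $G_0-w$ in which no vertex of $I$ has color $2$ and no other neighbor of $w$ has color $1$. Direct every edge of $G_0$ from color $i$ to color $i+1$, where $w$ counts as colored $2$ on the edges to $I$ and as colored $1$ on the others. Then $G$ has a taut cycle whose image is a directed closed walk containing $a\to w\to c$ for some $a\in I$ and $c\notin I$.
\end{lemma}
\begin{proof}
The number of crossed edges on a face of $G$ has the parity of the total degree of the vertices of $D$ inside it, and hence the parity of its length. So every face has an even number of uncrossed edges. It follows that there is a function $s\colon V(G)\to\{0,1\}$ that changes its value exactly along the uncrossed edges. Direct these edges from $s=0$ to $s=1$, and direct the crossed edges like their images.

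For an ordered pair $(u,v)$ of adjacent vertices, let $\delta(u,v)=1$ if the edge is directed from $u$ to $v$, and $\delta(u,v)=-1$ otherwise. Let $\varepsilon(u,v)=1$ and $\varepsilon(v,u)=-1$ if $\pi(u)\in I$ and $\pi(v)=w$, and let $\varepsilon=0$ on all other pairs. Put $\varphi(w)=1$ and $\psi=\varphi\circ\pi+s$. Then
\[
\psi(v)-\psi(u)\equiv\delta(u,v)-\varepsilon(u,v)\pmod 3 .
\]
Let $\ell=\varepsilon+\min(0,\delta)$. Suppose that some $h\colon V(G)\to\mathbb Z$ satisfies $h(v)-h(u)\ge\ell(u,v)$ for all pairs. The inequalities for $(u,v)$ and $(v,u)$ together say that $h(v)-h(u)$ equals $\varepsilon(u,v)$ or $\varepsilon(u,v)+\delta(u,v)$. Then $\psi+h$ changes by $\delta$ or $2\delta$ modulo $3$ along each edge, so it is a coloring of $G$. This is impossible.

Since this system of difference constraints has no solution, some cycle $Z$ of $G$, traversed in a suitable direction, has a positive sum of $\ell$. (A single edge traversed both ways has sum $-1$.) That is, the sum of $\varepsilon$ along $Z$ exceeds the number of backward edges of $Z$. On the other hand, the edges $(wa)^*$ with $a\in I$ form a path in $D$, and the sum of $\varepsilon$ is the signed number of crossings of $Z$ with this path. As $Z$ is a simple closed curve, the signs alternate along the path, so the sum is at most $1$.

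Thus the sum is $1$ and $Z$ is a directed cycle. The function $s$ never decreases along $Z$, so all edges of $Z$ are crossed. Its image is a directed closed walk, and so $Z$ is taut. This walk enters $w$ from $I$ more often than it leaves $w$ towards $I$, which gives the required $a$ and $c$.
\end{proof}

\begin{lemma}\label{lem-rigid}
The graph $G$ is obtained from a plane drawing of $G_0$ by replacing an independent set of $3$-vertices with patches.
\end{lemma}
\begin{proof}
Let $F$ be the union of all taut cycles of $G$. For $v\in V(F)$, let $\sigma(v)$ be the image under $\pi$ of the neighborhood of $v$ in $F$. This is a set of at least two neighbors of $\pi(v)$. Call $v$ \emph{full} if $\sigma(v)$ contains all neighbors of $\pi(v)$. We use planarity in the following form: if $v$ and $v'$ are distinct vertices in $R_w$, then two edges at $v$ and two edges at $v'$ cannot cross the boundary of $R_w$ in alternating order.

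\step{s-full}{If $w$ has degree at least $4$, then $R_w$ contains a full vertex.}

Let $b$, $b'$, $N_1$ and $N_2$ be as in Lemma~\ref{lem-X}, and apply Lemma~\ref{lem-taut} to the coloring obtained there, with $I=N_2$. The vertex $c$ has color $2$, so it belongs to $N_1$. Hence for every such choice of $b$ and $b'$, the set $\sigma$ of some vertex of $F$ in $R_w$ meets both $N_1$ and $N_2$.

In particular, there is $v$ in $R_w$ such that $\sigma(v)$ contains two non-consecutive neighbors of $w$. Suppose that $v$ is not full. Let $N_1$ be a maximal interval disjoint from $\sigma(v)$, and let $b,b'\in\sigma(v)$ be the neighbors next to it. The opposite interval $N_2$ is non-empty by the choice of $v$. So some $\sigma(v')$ meets both $N_1$ and $N_2$. Then $v'\ne v$, and edges at $v$ and $v'$ alternate. This contradiction proves~(\ref{s-full}).

\medskip
Consequently, if a vertex $v$ of $F$ in $R_w$ is not full, then $\sigma(v)$ consists of two consecutive neighbors of $w$. This is trivial if $w$ has degree $3$, and otherwise it follows from~(\ref{s-full}) and planarity. Say that $v$ \emph{turns around} a face $f$ of $G_0$ at $w$ if $\sigma(v)$ contains both neighbors of $w$ on the cycle bounding $f$. A full vertex turns around every face at $w$, and any other vertex of $F$ turns around exactly one.

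In the next four statements, $wa$ is an edge of $G_0$ with faces $f$ and $g$. We order the edges of $F$ crossing $(wa)^*$ from $f$ to $g$.

\step{s-order}{Let two such edges $e$ and $e'$ have distinct ends $v$ and $v'$ in $R_w$. If $v$ turns around $f$ and $v'$ turns around $g$, then $e$ precedes $e'$.}

Otherwise $e$ and $e'$ would alternate with an edge at $v$ and an edge at $v'$ crossing the two sides of $R_w$ next to $(wa)^*$.

It follows that $R_w$ contains at most one full vertex. We denote it by $\bar w$ when it exists.

\step{s-between}{If two such edges share an end $v$, then every edge of $F$ between them has the end $v$.}

Indeed, the end of such an edge in the face of $D$ containing $v$ has another edge in $F$, which crosses a different side of that face. If this end were not $v$, we would get alternating edges.

\step{s-edge}{After possibly exchanging $w$ and $a$, the vertex $\bar w$ exists, and among its $F$-neighbors in $R_a$ one turns around $f$ and one (possibly the same) turns around $g$.}

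Apply Lemma~\ref{lem-Z} with $bwa$ on $f$ and $waa'$ on $g$. As $G_0$ is not $3$-colorable, $w$ and $a$ get the same color. We may thus assume that $w$ and $a$ have color $1$, $b$ has color $0$, and $a'$ has color $2$. Lemma~\ref{lem-taut} with $I=\{a\}$ gives a taut cycle whose image contains $d\to a\to w\to c$. Here $d$ has color $0$ and $c$ has color $2$, so $d\notin\{w,a'\}$ and $c\notin\{a,b\}$. Therefore $F$ has an edge $w_1a_1$ such that $w_1\in R_w$ turns around $g$ and $a_1\in R_a$ turns around $f$.

Exchanging $f$ and $g$, we get an edge $w_2a_2$ such that $w_2\in R_w$ turns around $f$ and $a_2\in R_a$ turns around $g$. If $w_1\ne w_2$ and $a_1\ne a_2$, then by~(\ref{s-order}) each of the two edges precedes the other. So, say, $w_1=w_2$. This vertex turns around two faces and hence is full, which proves~(\ref{s-edge}).

\step{s-adj}{If both $\bar w$ and $\bar a$ exist, then they are adjacent in $F$.}

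Let $a_1$ and $a_2$ be the neighbors of $\bar w$ given by~(\ref{s-edge}), and suppose that $\bar a$ is neither of them. By~(\ref{s-order}), an edge of $F$ at $\bar a$ crossing $(wa)^*$ lies between $\bar wa_1$ and $\bar wa_2$. By~(\ref{s-between}), it ends in $\bar w$.

\medskip
Let $S$ be the set of vertices $v$ of $G_0$ such that $R_v$ contains no full vertex. By~(\ref{s-full}) and~(\ref{s-edge}), $S$ is an independent set of $3$-vertices.

\step{s-hex}{Let $v\in S$, and let $xvy$ be a path on the boundary of a face $f$ of $G_0$. Then $\bar x$ and $\bar y$ have a common $F$-neighbor in $R_v$ that turns around $f$.}

By~(\ref{s-edge}), $F$ has edges $\bar xr$ and $\bar yr'$ such that $r,r'\in R_v$ turn around $f$. Assume that $r\ne r'$. Choose an edge $e$ of $F$ at $r'$ crossing $(vx)^*$, and an edge $e'$ of $F$ at $r$ crossing $(vy)^*$. If $e$ were closer to $f$ than $\bar xr$, and $e'$ closer to $f$ than $\bar yr'$, then these four edges would alternate. So by symmetry we may assume that $\bar xr$ precedes $e$ on $(vx)^*$, counting from $f$. By~(\ref{s-edge}), $\bar x$ also has an $F$-neighbor $r''\in R_v$ that turns around the other face at $vx$. As $r'$ is not full, $r''\ne r'$, and so $e$ precedes $\bar xr''$ by~(\ref{s-order}). By~(\ref{s-between}), $e$ joins $r'$ to $\bar x$. This proves~(\ref{s-hex}).

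\medskip
For $v\in S$ with neighbors $x$, $y$ and $z$, the three common neighbors given by~(\ref{s-hex}) turn around different faces and so are distinct. We obtain a $6$-cycle $C_v=\bar xz'\bar yx'\bar zy'$ with $x',y',z'\in R_v$. Let $H$ be the union of these cycles and of the edges $\bar w\bar a$ with $wa\in E(G_0-S)$, which exist by~(\ref{s-adj}).

The faces $R_v$, $R_x$, $R_y$, $R_z$ and the interiors of the three sides of $R_v$ together form an open disk $U_v$. It contains $C_v$ and no vertex of $D$. Hence $C_v$ bounds a disk $\Delta_v\subset U_v$ in which all faces of $G$ have length $4$. Every edge of $H$ not on $C_v$ crosses $D$ at a point outside $U_v$, so the interior of $\Delta_v$ is a face of $H$. Therefore the graph
\[
H^+=H\cup\bigcup_{v\in S}G[\Delta_v]
\]
is obtained from a plane drawing of $G_0$ by replacing the vertices of $S$ with patches.

Suppose that $H^+$ has a coloring, and write the color difference along each edge as the integer $1$ or $-1$. These integers sum to $0$ around each $4$-face, and hence around $C_v$. If $\bar x$, $\bar y$ and $\bar z$ had three different colors, the sum around $C_v$ would be $\pm6$. So a color remains available for each $v\in S$, and we get a coloring of $G_0$, a contradiction. Thus $H^+$ is not $3$-colorable, and $G=H^+$ by criticality.
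\end{proof}

For the converse direction we use one more published result.

\begin{lemma}[Borodin et al.~\cite{BDKLY}]\label{lem-patch}
Replacing a $3$-vertex of a plane $4$-critical graph with a critical patch yields a $4$-critical graph.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The inequality is Lemma~\ref{lem-ineq}. Suppose that $G$ is tight. By Lemmas~\ref{lem-over} and~\ref{lem-rigid}, it arises from a plane $4$-Ore graph by replacing an independent set of $3$-vertices with patches. These patches are critical: $G$ has minimum degree at least $3$, and a non-facial $4$-cycle in a patch would bound a critical disk of length $4$ and weight $0$, contrary to Theorem~\ref{thm-disk}.

Conversely, a plane $4$-Ore graph $G_0$ has $\omega(G_0)=q(G_0)-8$ by Theorem~\ref{thm-ky}. By Lemma~\ref{lem-ineq}, it has no $4$-faces and is tight. Replace the vertices of an independent set of $3$-vertices with critical patches, one at a time. Each step preserves $4$-criticality by Lemma~\ref{lem-patch}. It also preserves $\omega$, since the old faces keep their lengths and the new ones are $4$-faces. So the resulting graph is tight.
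\end{proof}

\begin{thebibliography}{99}

\bibitem{Aks} V.~A. Aksenov, On continuation of $3$-colouring of planar graphs, \emph{Diskret. Analiz} 26 (1974), 3--19 (in Russian).

\bibitem{ABG} V.~A. Aksenov, O.~V. Borodin and A.~N. Glebov, Continuation of a $3$-coloring from a $7$-face onto a plane graph without $3$-cycles, \emph{Sib. \`Elektron. Mat. Izv.} 1 (2004), 117--128 (in Russian).

\bibitem{BDKLY} O.~V. Borodin, Z. Dvo\v{r}\'ak, A.~V. Kostochka, B. Lidick\'y and M. Yancey, Planar $4$-critical graphs with four triangles, \emph{European J. Combin.} 41 (2014), 138--151.

\bibitem{BKLY} O.~V. Borodin, A.~V. Kostochka, B. Lidick\'y and M. Yancey, Short proofs of coloring theorems on planar graphs, \emph{European J. Combin.} 36 (2014), 314--321.

\bibitem{CEHL} I. Choi, J. Ekstein, P. Holub and B. Lidick\'y, $3$-coloring triangle-free planar graphs with a precolored $9$-cycle, arXiv:1709.09428.

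\bibitem{DKT} Z. Dvo\v{r}\'ak, D. Kr\'al' and R. Thomas, Three-coloring triangle-free graphs on surfaces IV. Bounding face sizes of $4$-critical graphs, arXiv:1404.6356.

\bibitem{DL8} Z. Dvo\v{r}\'ak and B. Lidick\'y, $3$-coloring triangle-free planar graphs with a precolored $8$-cycle, arXiv:1305.2467.

\bibitem{DL1} Z. Dvo\v{r}\'ak and B. Lidick\'y, Fine structure of $4$-critical triangle-free graphs I. Planar graphs with two triangles and $3$-colorability of chains, arXiv:1505.07294.

\bibitem{DM} Z. Dvo\v{r}\'ak and B. Mohar, On density of $\mathbb Z_3$-flow-critical graphs, arXiv:2205.07498.

\bibitem{DP} Z. Dvo\v{r}\'ak and J. Pek\'arek, Characterization of $4$-critical triangle-free toroidal graphs, arXiv:2009.00864.

\bibitem{GT} J. Gimbel and C. Thomassen, Coloring graphs with fixed genus and girth, \emph{Trans. Amer. Math. Soc.} 349 (1997), 4555--4564.

\bibitem{Gro} H. Gr\"otzsch, Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 8 (1959), 109--120.

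\bibitem{Gru} B. Gr\"unbaum, Gr\"otzsch's theorem on $3$-colorings, \emph{Michigan Math. J.} 10 (1963), 303--310.

\bibitem{KY1} A. Kostochka and M. Yancey, Ore's conjecture for $k=4$ and Gr\"otzsch's theorem, \emph{Combinatorica} 34 (2014), 323--329.

\bibitem{KY2} A. Kostochka and M. Yancey, A Brooks-type result for sparse critical graphs, \emph{Combinatorica} 38 (2018), 887--934.

\bibitem{LP} C.-H. Liu and L. Postle, On the minimum edge-density of $4$-critical graphs of girth five, arXiv:1409.5295.

\bibitem{Min} G.~J. Minty, A theorem on $n$-coloring the points of a linear graph, \emph{Amer. Math. Monthly} 69 (1962), 623--624.

\bibitem{MS} B. Moore and E. Smith-Roberge, A density bound for triangle-free $4$-critical graphs, arXiv:2012.01503.

\end{thebibliography}
\end{document}
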